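\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bT}{{\mathbf T}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ti}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\xe}{\xi_\de\eta_\ga}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large \bf Corner perturbations of Toeplitz determinants\\[0.5ex]
via interpolation and projection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{quote}
{\footnotesize
B\"ottcher, Fukshansky, Garcia, and Maharaj found the asymptotic effect of corner
perturbations on Toeplitz determinants for two classes of singular symbols: pure
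Fisher-Hartwig singularities, and nonnegative integrable functions with integrable
logarithm. This note gives short proofs of both results under the original
hypotheses. For the first class, one application of Lagrange interpolation replaces
the Duduchava-Roch formula. For the second, an orthogonal projection and the
Cauchy-Schwarz inequality replace the theory of orthogonal polynomials on the circle
and the Gohberg-Sementsul-Trench formula.

\smallskip
MSC 2020: Primary 47B35; Secondary 15A15, 15B05

Keywords: Toeplitz determinant, corner perturbation, Fisher-Hartwig symbol,
outer function}
\end{quote}

\section{Introduction}\label{S1}

Take the symmetric pentadiagonal $n\times n$ Toeplitz matrix with the diagonals
$1,-4,6,-4,1$, and add $1$ to its upper-right and lower-left entries. The determinant
then changes from
\begin{equation}
\frac{(n+1)(n+2)^2(n+3)}{12}\qquad\mbox{to}\qquad (n+1)^3. \label{intro}
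\end{equation}
B\"ottcher, Fukshansky, Garcia, and Maharaj \cite{BFGM} met this example in lattice
theory and developed it into a study of corner perturbations in general.

Here is the setting. Let $a$ be a function in $L^1$ on the unit circle $\bT$, with
Fourier coefficients $a_k$, and put $T_n(a)=(a_{j-k})_{j,k=1}^n$. Fix four
$m\times m$ matrices $E_{jk}$ and, for $n\ge 2m$, form the matrices
\[
E=\begin{pmatrix}E_{11}&E_{12}\\ E_{21}&E_{22}\end{pmatrix},\qquad
E_n=\begin{pmatrix}E_{11}&0&E_{12}\\ 0&0&0\\ E_{21}&0&E_{22}\end{pmatrix}
\]
of orders $2m$ and $n$. One asks how $\det(T_n(a)+E_n)/\det T_n(a)$ behaves for large
$n$. The matrix behind (\ref{intro}) has the symbol $a(t)=|1-t|^4$.

For piecewise continuous symbols with uniformly bounded inverses $T_n^{-1}(a)$, the
answer is drawn in \cite[Section 3]{BFGM} from standard results on finite sections.
The main results of \cite{BFGM} go beyond that case, and they are our subject. In the
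numbering of the arXiv version, they are Theorem~4.1, on the symbols
$(1-t)^\ga(1-1/t)^\de$, and Theorem~5.1 with Corollary~5.2, on all symbols $a\ge0$
with $a,\log a\in L^1$.

Section~\ref{S2} recalls why only the corners of $T_n^{-1}(a)$ matter.
Section~\ref{S3} treats the pure singularity. After its columns are rescaled, the
Toeplitz matrix is a table of values of $n$ polynomials, all but one of which have a
common zero. Interpolating at this zero gives the last column of the inverse. The
invertibility of the matrix and its determinant, which are quoted in \cite{BFGM},
come out of the same computation.

Section~\ref{S4} treats nonnegative symbols and is independent of Section~\ref{S3}.
The proof in \cite{BFGM} identifies the first column of $T_n^{-1}(a)$ with an
orthogonal polynomial. It then quotes from \cite{Sim} the product formula for
Verblunsky coefficients, Szeg\H{o}'s theorem, and the locally uniform convergence of
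the reversed polynomials. An induction on the Szeg\H{o} recursion handles the far end
of the column, and the Gohberg-Sementsul-Trench formula leads to the other columns.
We use none of these results. One identity and one inequality give all four corners,
and the density statement on which they rely is proved in full. The closest earlier
work, notably \cite{BW}, \cite{Ino}, and \cite{KPI}, is discussed after the
respective proofs.

\section{Reduction to the corners of the inverse}\label{S2}

The two observations in this section are standard and are also the starting point of
\cite{BFGM}. Suppose $T_n(a)$ is invertible and write
$T_n^{-1}(a)=(c_{jk}^{(n)})_{j,k=1}^n$. Let $U$ be the $n\times 2m$ matrix formed by
the first $m$ and the last $m$ columns of the identity matrix. Then $E_n=UEU^\top$,
and
\[
S^{(n)}:=U^\top T_n^{-1}(a)U=
\begin{pmatrix}S_{11}^{(n)}&S_{12}^{(n)}\\ S_{21}^{(n)}&S_{22}^{(n)}\end{pmatrix}
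\]
consists of the four $m\times m$ corners of the inverse. The identity
$\det(I+AB)=\det(I+BA)$ gives
\begin{equation}
\frac{\det(T_n(a)+E_n)}{\det T_n(a)}=\det(I+S^{(n)}E). \label{red}
\end{equation}

For a square matrix $B$, let $\ti{B}$ be $B$ with the order of both rows and columns
reversed. Applied to $T_n(a)$, this operation yields $T_n(a)^\top$, which is the
Toeplitz matrix with the symbol $a(1/t)$. Since the operation commutes with inversion,
\begin{equation}
c_{n+1-j,\,n+1-k}^{(n)}=c_{kj}^{(n)},\qquad\mbox{and in particular}\qquad
S_{22}^{(n)}=[\ti{S}_{11}^{(n)}]^\top. \label{per}
\end{equation}

\section{Pure Fisher-Hartwig symbols}\label{S3}

Let $\ga$ and $\de$ be complex numbers such that $\ga$, $\de$, and $\ga+\de$ have real
parts greater than $-1$. Put $\xi_\de(t)=(1-1/t)^\de$ and $\eta_\ga(t)=(1-t)^\ga$,
with principal branches. We need two classical formulas. The first gives the Fourier
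coefficients of $a=\xe$,
\begin{equation}
a_k=(-1)^k\frac{\Ga(1+\ga+\de)}{\Ga(1+\ga-k)\,\Ga(1+\de+k)}, \label{four}
\end{equation}
where $1/\Ga$ is zero at the poles of $\Ga$; see \cite[Lemma 6.18]{BS} or
\cite[formula (1)]{BW}. The second is Stirling's formula in the form
\begin{equation}
\frac{\Ga(n+\al)}{\Ga(n)}
=n^\al\left(1+\frac{\al(\al-1)}{2n}+O\left(\frac1{n^2}\right)\right) \label{stir}
\end{equation}
for fixed complex $\al$. We write $(z)_k=z(z+1)\cdots(z+k-1)$, with $(z)_0=1$.

The following theorem contains Theorem 4.1 of \cite{BFGM}.

\begin{thm}\label{T1}
The matrix $T_n(\xe)$ is invertible for all $n\ge1$, and for $1\le j\le n$,
\begin{equation}
c_{jn}^{(n)}(\xe)=\frac{\Ga(j+\ga)\,\Ga(n+\de)}{\Ga(n+\ga+\de)}\,
\frac{(\de)_{n-j}}{(j-1)!\,(n-j)!}, \label{col}
\end{equation}
\begin{equation}
c_{j1}^{(n)}(\xe)=c_{n+1-j,n}^{(n)}(\xi_\ga\eta_\de). \label{first}
\end{equation}
As $n\to\infty$, we have, for fixed $j\ge1$ and fixed $j\ge0$, respectively,
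\begin{align}
c_{jn}^{(n)}(\xe)&=\frac{\Ga(j+\ga)}{\Ga(\de)\Ga(j)}\,n^{\de-\ga-1}
\left(1+\frac{p_j}{2n}+O\left(\frac1{n^2}\right)\right), \label{top}\\
c_{n-j,n}^{(n)}(\xe)&=\frac{(\de)_j}{j!}
\left(1+\frac{q_j}{2n}+O\left(\frac1{n^2}\right)\right), \label{bot}
\end{align}
where
\begin{align*}
p_j&=(\de-j)(\de-j-1)+\de(\de-1)-j(j-1)-(\ga+\de)(\ga+\de-1),\\
q_j&=(\ga-j)(\ga-j-1)+\de(\de-1)-j(j+1)-(\ga+\de)(\ga+\de-1).
\end{align*}
\end{thm}

{\em Proof.} For $1\le i\le n$, consider the polynomial
\[
R_i(z)=(z+\ga-i+1)_{i-1}\,(\de+i+1-z)_{n-i}
\]
of degree $n-1$. Because $1/\Ga(w)=(w)_k/\Ga(w+k)$, formula (\ref{four}) says that
\begin{equation}
a_{i-j}=(-1)^{i-j}\frac{\Ga(1+\ga+\de)}{\Ga(j+\ga)\,\Ga(n+1-j+\de)}\,R_i(j)
\qquad(1\le i,j\le n). \label{table}
\end{equation}
If $i<n$, then $R_i(z)$ contains the factor $n+\de-z$. Thus
\[
R_1(n+\de)=\cdots=R_{n-1}(n+\de)=0,\qquad
R_n(n+\de)=\frac{\Ga(n+\ga+\de)}{\Ga(1+\ga+\de)}\neq0.
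\]
Lagrange interpolation with the nodes $1,\ldots,n$ gives
$R_i(n+\de)=\sum_{j=1}^n R_i(j)\,w_j$, where
\[
w_j=\prod_{\substack{1\le l\le n\\ l\ne j}}\frac{n+\de-l}{j-l}
=(-1)^{n-j}\frac{\Ga(n+\de)}{\Ga(n+1-j+\de)}\,\frac{(\de)_{n-j}}{(j-1)!\,(n-j)!}.
\]
Denote the right-hand side of (\ref{col}) by $x_j$. By (\ref{table}),
\[
\sum_{j=1}^n a_{i-j}x_j
=\frac{(-1)^{n-i}}{R_n(n+\de)}\sum_{j=1}^n R_i(j)\,w_j
=(-1)^{n-i}\,\frac{R_i(n+\de)}{R_n(n+\de)}.
\]
This is $0$ for $i<n$ and $1$ for $i=n$, so $T_n(a)x=(0,\ldots,0,1)^\top$.
Multiplying by the adjugate matrix and reading off the last component, we get
\begin{equation}
x_n\det T_n(a)=\det T_{n-1}(a),\qquad \det T_0(a):=1. \label{cram}
\end{equation}
By induction, no $\det T_n(a)$ vanishes, and (\ref{col}) follows. Reversing rows and
columns turns $T_n(\xe)$ into $T_n(\xi_\ga\eta_\de)$, which proves (\ref{first}).
Finally, for $n>j$, formula (\ref{col}) reads
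\begin{align*}
c_{jn}^{(n)}&=\frac{\Ga(j+\ga)}{\Ga(\de)\Ga(j)}\,
\frac{\Ga(n+\de-j)\,\Ga(n+\de)}{\Ga(n+1-j)\,\Ga(n+\ga+\de)},\\
c_{n-j,n}^{(n)}&=\frac{(\de)_j}{j!}\,
\frac{\Ga(n+\ga-j)\,\Ga(n+\de)}{\Ga(n-j)\,\Ga(n+\ga+\de)}.
\end{align*}
Applying (\ref{stir}) to the four factors that depend on $n$ gives (\ref{top}) and
(\ref{bot}). $\;\square$

\begin{exa}\label{E1}
{\rm Let $\ga=\de=\al$, $m=1$, $E_{11}=E_{22}=0$, and $E_{12}=E_{21}=1$. The quotient
(\ref{red}) is then $(1+c_{1n}^{(n)})^2-(c_{nn}^{(n)})^2$, and by (\ref{top}) and
(\ref{bot}) this is $2\al(\al+1)/n+O(1/n^2)$, as in \cite{BFGM}. For $\al=2$,
formula (\ref{col}) gives
\[
c_{1n}^{(n)}=\frac{2n}{(n+2)(n+3)},\qquad c_{nn}^{(n)}=\frac{n(n+1)}{(n+2)(n+3)}.
\]
Hence (\ref{cram}) yields the first number in (\ref{intro}). The quotient equals
$12(n+1)^2/[(n+2)^2(n+3)]$, and multiplication yields the second number. $\;\square$}
\end{exa}

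In \cite{BFGM}, formula (\ref{col}) is extracted from the Duduchava-Roch
factorization \cite[Theorem 6.20]{BS}. Up to normalization, the numbers (\ref{col})
are the coefficients of Askey's biorthogonal polynomials on the circle \cite{Ask}.
Removing gamma factors so as to leave a matrix with polynomial entries is an idea
found in the second proof of B\"ottcher and Widom \cite{BW}, who go on to compute the
determinant by column operations and induction. The interpolation step is a variant
of the familiar device of proving hypergeometric orthogonality relations by finite
differences.

\section{Nonnegative symbols}\label{S4}

Now let $a\ge0$ a.e., with $a\in L^1$ and $\log a\in L^1$. Put
$G(a)=\exp(\log a)_0$ and, for $|z|<1$,
\[
a_+(z)=\exp\sum_{k=1}^\infty(\log a)_kz^k,\qquad D(z)=G(a)^{1/2}a_+(z),\qquad
\frac1{D(z)}=\sum_{k=0}^\infty h_kz^k.
\]
The function $D$ is the Szeg\H{o} function of $a$. By its definition,
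$\log|D(z)|^2$ is the Poisson integral of $\log a$. We use the basic fact about outer
functions \cite[Theorem 17.16]{Rud}: $D$ lies in the Hardy space $H^2$, and its
boundary values satisfy $|D|^2=a$ a.e. The inner product of $H^2$ is
$\ip{f}{g}=\frac1{2\pi}\int_{-\pi}^\pi f(e^{i\theta})\ov{g(e^{i\theta})}\,d\theta$.

The next lemma is due to Beurling \cite{Beu}. We include a standard argument so that
no part of the work is left to a citation.

\begin{lem}\label{L}
The functions $pD$, with $p$ a polynomial, are dense in $H^2$.
\end{lem}

{\em Proof.} Let $V$ be their closure, and let $D_\eps$ be the Szeg\H{o} function of
$a+\eps$, where $\eps>0$. Since $|D_\eps|^2\ge\eps$ in the disk, $1/D_\eps$ is bounded
and analytic. Its Fej\'er means are polynomials that converge to it boundedly a.e.\
on $\bT$, so $\ph=D/D_\eps$ belongs to $V$ by dominated convergence. On $\bT$ we have
$|\ph|^2=a/(a+\eps)\le1$, whence
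\[
\|1-\ph\|^2\le 2-2\ph(0)=2-2\left(\frac{G(a)}{G(a+\eps)}\right)^{1/2}.
\]
By monotone convergence, the right-hand side tends to zero with $\eps$. Thus
$1\in V$, and since $zV\subset V$, we get $V=H^2$. $\;\square$

\begin{thm}\label{T2}
The matrix $T_n(a)$ is invertible for all $n\ge1$, and for fixed $j,k\ge1$,
\[
\lim_{n\to\infty}c_{jk}^{(n)}=s_{jk}:=\sum_{l=1}^{\min(j,k)}h_{j-l}\ov{h}_{k-l},
\qquad \lim_{n\to\infty}c_{n+1-j,k}^{(n)}=0.
\]
\end{thm}

{\em Proof.} For $j,k\ge1$, define
\[
f_j(z)=z^{j-1}D(z),\qquad v_k(z)=\ov{h}_{k-1}+\ov{h}_{k-2}z+\cdots+\ov{h}_0z^{k-1}.
\]
For $f\in H^2$, the number $\ip{f}{v_k}$ is the coefficient of $z^{k-1}$ in $f/D$.
Hence $\ip{f_j}{v_k}$ is $1$ if $j=k$ and $0$ otherwise. Also,
$\ip{f_j}{f_i}=a_{i-j}$ and $\ip{v_k}{v_j}=s_{jk}$. In particular, $T_n(a)$ is the
Gram matrix of the linearly independent functions $f_1,\ldots,f_n$, so it is
invertible. Let $Q_n$ be the orthogonal projection onto the span of these functions.
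By Lemma~\ref{L}, $Q_nv\to v$ for every $v\in H^2$.

Let $k\le n$ and write $Q_nv_k=\sum_{j=1}^n x_jf_j$. Taking inner products with
$f_1,\ldots,f_n$ shows that $T_n(a)x$ is the $k$th unit vector, that is,
$x_j=c_{jk}^{(n)}$. Taking the inner product with $v_j$ then gives
\begin{equation}
c_{jk}^{(n)}=\ip{Q_nv_k}{v_j}=\ip{v_k}{Q_nv_j}\qquad(1\le j,k\le n). \label{key}
\end{equation}
Letting $n\to\infty$, we obtain the first limit.

For the second, let $n>j$ and $r=n+1-j$. The function $v_r$ is orthogonal to
$f_1,\ldots,f_{n-j}$, and therefore so is $Q_nv_r$. Consequently,
\[
c_{rk}^{(n)}=\ip{v_k}{Q_nv_r}=\ip{v_k-Q_{n-j}v_k}{Q_nv_r}.
\]
By (\ref{key}) and (\ref{per}),
$\|Q_nv_r\|^2=c_{rr}^{(n)}=c_{jj}^{(n)}=\|Q_nv_j\|^2\le\|v_j\|^2$. The Cauchy-Schwarz
inequality now gives
\begin{equation}
|c_{n+1-j,k}^{(n)}|\le\|v_j\|\,\|v_k-Q_{n-j}v_k\|, \label{far}
\end{equation}
and the right-hand side tends to zero. $\;\square$

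\medskip
The case $k=1$ is Theorem 5.1 of \cite{BFGM}, because
$s_{j1}=h_0h_{j-1}=(a_+^{-1})_{j-1}/G(a)$, where $(a_+^{-1})_l$ is the $l$th Taylor
coefficient of $1/a_+$. Here is Corollary 5.2 of \cite{BFGM}.

\begin{cor}\label{C}
Let $c_j=(a_+^{-1})_{j-1}/G(a)$, let $C$ be the $m\times m$ lower-triangular Toeplitz
matrix with the first column $(c_1,\ldots,c_m)^\top$, and put $S_{11}=CC^*/c_1$. Then
\begin{equation}
\lim_{n\to\infty}\frac{\det(T_n(a)+E_n)}{\det T_n(a)}
=\det\left[I+\begin{pmatrix}S_{11}&0\\ 0&\ti{S}_{11}^\top\end{pmatrix}
\begin{pmatrix}E_{11}&E_{12}\\ E_{21}&E_{22}\end{pmatrix}\right]. \label{lim}
\end{equation}
\end{cor}

{\em Proof.} Since $c_j=h_0h_{j-1}$ and $h_0>0$, we have $S_{11}=(s_{jk})_{j,k=1}^m$.
Theorem~\ref{T2} says that $S_{11}^{(n)}\to S_{11}$ and $S_{21}^{(n)}\to0$. The matrix
$T_n^{-1}(a)$ is Hermitian, so $S_{12}^{(n)}=[S_{21}^{(n)}]^*\to0$, and (\ref{per})
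gives $S_{22}^{(n)}\to\ti{S}_{11}^\top$. It remains to pass to the limit in
(\ref{red}). $\;\square$

\begin{exa}\label{E2}
{\rm Let $a(t)=\prod_{i=1}^r|t_i-t|^{2\al_i}$ with distinct points $t_i\in\bT$ and real
exponents $\al_i>-1/2$. Then $1/D(z)=\prod_{i=1}^r(1-z/t_i)^{-\al_i}$. For $m=2$,
formula (\ref{lim}) therefore holds with
\[
S_{11}=\begin{pmatrix}1&\ov{h}_1\\ h_1&1+|h_1|^2\end{pmatrix},\qquad
h_1=\frac{\al_1}{t_1}+\cdots+\frac{\al_r}{t_r}. \quad\square
\]}
\end{exa}

\begin{rem}\label{R}
{\rm The proof also bounds the error in (\ref{lim}). The numbers $\rho_n=\|1-Q_n1\|$
decrease to zero, and (\ref{key}) with $j=k=1$ shows that
\[
\rho_n^2=1-G(a)\,\frac{\det T_{n-1}(a)}{\det T_n(a)}.
\]
For $0\le l<N$, the function $z^lQ_{N-l}1$ lies in the range of $Q_N$, so
$\|z^l-Q_Nz^l\|\le\rho_{N-l}$. Hence
$\|v_k-Q_Nv_k\|\le(|h_0|+\cdots+|h_{m-1}|)\,\rho_{N-m+1}$ for $k\le m\le N$. By
(\ref{key}) and (\ref{far}), the quotient in (\ref{lim}) differs from its limit by
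$O(\rho_{n-2m+1})$. This bound is not always sharp: in Example~\ref{E1} with real
$\al>0$ it gives $O(n^{-1/2})$, while the true order is $1/n$. $\;\square$}
\end{rem}

Biorthogonal systems are an established tool in prediction theory. Under the stronger
hypothesis $1/a\in L^1$, Inoue \cite[Theorem 3.1]{Ino} proved the counterpart of
(\ref{key}), by the same computation, with the dual stationary process in place of
the $v_k$. That hypothesis excludes $|1-t|^4$, whereas the polynomials $v_k$ exist for
every symbol of this section. Kasahara, Pourahmadi, and Inoue \cite[Section 3]{KPI}
use finite sums corresponding to the $v_k$ without assuming $1/a\in L^1$. Their
formulas give the limits of the diagonal corners once the convergence of the finite
predictor coefficients is granted. The first limit in Theorem~\ref{T2} is thus known
from that source as well. What the argument above adds is estimate (\ref{far}) for
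the two remaining corners, so that all of (\ref{lim}) follows from (\ref{key}) and
Lemma~\ref{L}.

\begin{thebibliography}{99}

\bibitem{Ask} R. Askey, Commentary in: G. Szeg\H{o}, {\em Collected Papers}, Vol.~1.
Birkh\"auser, Boston, 1982.

\bibitem{Beu} A. Beurling, {\em On two problems concerning linear transformations in
Hilbert space}. Acta Math. 81 (1949), 239--255.

\bibitem{BFGM} A. B\"ottcher, L. Fukshansky, S. R. Garcia, and H. Maharaj,
{\em Toeplitz determinants with perturbations in the corners}. J. Funct. Anal. 268
(2015), 171--193; arXiv:1406.7594.

\bibitem{BS} A. B\"ottcher and B. Silbermann, {\em Analysis of Toeplitz Operators},
2nd edition. Springer, Berlin, 2006.

\bibitem{BW} A. B\"ottcher and H. Widom, {\em Two elementary derivations of the pure
Fisher-Hartwig determinant}. arXiv:math/0312198.

\bibitem{Ino} A. Inoue, {\em Explicit formulas for the inverses of Toeplitz matrices,
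with applications}. arXiv:2105.01165.

\bibitem{KPI} Y. Kasahara, M. Pourahmadi, and A. Inoue, {\em Applications of a
finite-dimensional duality principle to some prediction problems}. arXiv:0708.3895.

\bibitem{Rud} W. Rudin, {\em Real and Complex Analysis}, 3rd edition. McGraw-Hill,
New York, 1987.

\bibitem{Sim} B. Simon, {\em Orthogonal Polynomials on the Unit Circle, Part 1:
Classical Theory}. Amer. Math. Soc., Providence, RI, 2005.

\end{thebibliography}

\end{document}
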